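# Uniqueness for Attractive Chains at the Critical Memory Decay and Its Application to the Causal Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A positive chain with infinite memory has a unique stationary law if its variations are square summable. At the critical decay $n^{-1/2}$, the known criterion requires a small constant. We remove this restriction for attractive chains in which the symbol at lag $k$ has influence $O(k^{-3/2})$. Such a chain has a unique stationary law however strong its interactions are. It forgets its initial past at the optimal rate $t^{-1/2}$, and uniqueness survives small attractive perturbations with arbitrarily slow summable decay. The main tool converts closeness of means into closeness in total variation on windows of macroscopic length. As an application, we show that the causal long-range Ising chain with couplings $\beta k^{-\alpha}$ has no phase transition at any temperature when $\alpha=3/2$. The same holds for all $\alpha>\alpha_0$, where $\alpha_0<3/2$ does not depend on the temperature.

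## I. Introduction

Let spins $S_t\in\{-1,+1\}$ be generated one at a time by the rule
$$
\Pr(S_t=s\mid S_{t-1},S_{t-2},\dots)=\frac{e^{s\phi_t}}{2\cosh\phi_t},\qquad \phi_t=\beta\sum_{k\ge1}k^{-\alpha}S_{t-k}, \tag{1}
$$
where $\alpha>1$ and $\beta>0$. This logistic autoregression is the causal counterpart of the long-range Ising model. It always has a stationary law, and it is said to have a *phase transition* if it has more than one. The two-sided model has a phase transition at large $\beta$ whenever $1<\alpha\le2$ [1], [2].

The chain (1) is an instance of a $g$-chain, in which the next symbol equals $a$ with probability $g(a|x)$ given the past $x$. Its stationary laws are called $g$-measures. Uniqueness is usually studied through the variation $\mathrm{var}_n$, the largest change in $\log g(a|x)$ when the $n$ most recent symbols of $x$ are held fixed.

Johansson and Öberg [3] proved uniqueness when $\sum_n\mathrm{var}_n^2<\infty$. For (1), this means $\alpha>3/2$. Berger, Conache, Johansson and Öberg [4] reached the critical decay, proving uniqueness when
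$$\limsup_{n\to\infty}\sqrt n\,\mathrm{var}_n<2. \tag{2}$$
They pointed to a possible phase transition in the constant, by analogy with the long-range Ising model. For (1) with $\alpha=3/2$, condition (2) holds only for small $\beta$. To our knowledge, it has remained open whether this chain has a phase transition for larger $\beta$. We show that it does not.

**Theorem 1.** *There is $\alpha_0<3/2$ such that the chain (1) has exactly one stationary law for every $\alpha>\alpha_0$ and every $\beta>0$. If $\alpha_0<\alpha\le3/2$, the means of $S_t$ under the all-plus and all-minus initial pasts differ by $\Theta(t^{1-\alpha})$, with constants depending on $\alpha$ and $\beta$.*

Our proof gives no explicit value of $\alpha_0$, and we make no claim for $1<\alpha\le\alpha_0$.

### A. Main Contributions

**From means to total variation:** Consider an attractive chain whose influences are $O(k^{-3/2})$, and compare it with the chain started from the minimal past. Proposition 1 shows that if their means over $N$ steps are close, then at most times their laws are close in total variation on windows of length proportional to $N$.

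**Uniqueness for every constant:** It follows that a chain which imitates the minimal phase can be restarted inside that phase at a larger scale, with a success probability that does not depend on the scale. Such imitations last so long that they would occupy a positive fraction of time in the maximal phase. This proves uniqueness (Theorem 2). The variations of these chains are $O(n^{-1/2})$ with an arbitrary constant. We do not address general kernels with such variations.

**Optimal rate and stability:** We then verify a finite-size criterion, which gives the rate $t^{-1/2}$ and stability under perturbations (Theorem 3). Together with a low-temperature estimate, it yields Theorem 1.

### B. Additional Related Work

Classical uniqueness criteria go back to Doeblin and Fortet [5], Keane [6] and Walters [7]. The condition $\mathrm{var}_n=o(n^{-1/2})$ is due to Johansson, Öberg and Pollicott [8]. We borrow from [4] and [8] the use of block couplings that restart after a failure. Dobrushin-type criteria [9] allow any summable decay but require weak interactions. Our finite-size criterion is in the spirit of Dobrushin and Shlosman [10].

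Bramson and Kalikow [11] constructed an attractive chain with several stationary laws. Hulse [12] gave an example with summable influences. Berger, Hoffman and Sidoravicius [13] showed that variations in $\ell^p$ do not imply uniqueness for any $p>2$.

Gallesco, Gallo and Takahashi [14] proved that, for $\alpha\le3/2$, the chains (1) started from different pasts need not agree on the tail $\sigma$-field. Theorem 1 therefore cannot be proved by a coupling that eventually coalesces.

### C. Paper Organization

Section II establishes the total variation estimate. Section III uses it to prove uniqueness. Section IV presents the finite-size criterion and applies it to the Ising chain. The longer proofs are in the Appendix.

### D. Notation

The alphabet $A$ is a finite subset of $[0,1]$ containing $0$ and $1$. A past is a sequence $x=(x_{-k})_{k\ge1}$ in $A$. Pasts are ordered coordinatewise, with extremes $\mathbf 0$ and $\mathbf 1$. A strictly positive kernel $g$ has *influences* $(h_k)$ if $\sum_k h_k<\infty$ and
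$$|\log g(a|x)-\log g(a|y)|\le\sum_{k\ge1}h_k|x_{-k}-y_{-k}|\qquad\text{for all }a,x,y.$$
Such a kernel is continuous, so $g_0:=\inf g>0$. Put $H(n)=\sum_{k>n}h_k$. We call $g$ *critical* if it has influences $h_k=Ck^{-3/2}$ for some $C\ge1$. In that case
$$H(n)\le 3C/\sqrt{n+1}\qquad(n\ge0). \tag{3}$$

We write $P_x$ and $\mathbb E_x$ for the chain $X_0,X_1,\dots$ started from $x$, and $P_\nu$, $\mathbb E_\nu$ when the past has law $\nu$. The law of the window $(X_t,\dots,X_{t+\ell-1})$ is $P_\nu^{t,\ell}$, and $\bar X_N=\frac1N\sum_{t=0}^{N-1}X_t$.

The kernel is *attractive* if $g(\cdot|x)$ stochastically dominates $g(\cdot|y)$ whenever $x\ge y$. We use the following standard facts about attractive kernels [7], [15].

- Chains from ordered pasts can be coupled so that they remain ordered.
- The shifts of $P_{\mathbf 0}$ increase, and those of $P_{\mathbf 1}$ decrease, to ergodic $g$-measures $\mu^-$ and $\mu^+$.
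- The $g$-measure is unique if and only if the means $m^-$ and $m^+$ of these two measures agree.

We also write $\mu^\pm$ for the corresponding laws of the past, and $\mu^-_\ell$ for the law of $\ell$ consecutive symbols under $\mu^-$. Finally,
$$\delta_t=\mathbb E_{\mathbf 1}X_t-\mathbb E_{\mathbf 0}X_t=\sup_{x,y}|\mathbb E_xX_t-\mathbb E_yX_t|,\qquad \bar\delta_N=\frac1N\sum_{t=0}^{N-1}\delta_t,$$
with $\delta_t=1$ for $t<0$. The sequence $\delta_t$ decreases to $m^+-m^-$.

## II. From Means to Total Variation

We begin with two elementary lemmas. The first composes one-step bounds on likelihood ratios and is a form of the square-summability principle of [3].

**Lemma 1.** *For pasts $x,y$ and $n\ge1$, set*
$$\psi_s=\sum_{k\ge1}h_{k+s}|x_{-k}-y_{-k}|,\qquad v=\sum_{s=0}^{n-1}\psi_s^2 .$$
*Then, for every function $F$ of $X_0,\dots,X_{n-1}$:*

1. $\mathrm{TV}(P_x^{0,n},P_y^{0,n})\le\sqrt v$;
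2. $\mathbb E_x|F|\le e^{v/2}(\mathbb E_yF^2)^{1/2}$;
3. $|\mathbb E_xF-\mathbb E_yF|\le(\mathrm{Var}_yF)^{1/2}(e^v-1)^{1/2}$.

*Proof.* Given $X_0,\dots,X_{s-1}$, the likelihood ratio $u$ of step $s$ lies in $[e^{-\psi_s},e^{\psi_s}]$ and has mean one under $P_y$. Averaging $(e^{\psi_s}-u)(u-e^{-\psi_s})\ge0$ bounds its conditional second moment by $2\cosh\psi_s-1\le e^{\psi_s^2}$. The full likelihood ratio therefore has second moment at most $e^v$. Cauchy–Schwarz gives items 2 and 3, and also $\mathrm{TV}\le\frac12(e^v-1)^{1/2}$. The last bound implies item 1 for $v\le1$, and item 1 is trivial otherwise. ∎

**Lemma 2.** *If $P$ stochastically dominates $Q$ on $A^n$, there is a coupling with $X\ge Y$ and $\Pr(X\ne Y)=\mathrm{TV}(P,Q)$.*

*Proof.* Place the common part $P\wedge Q$ on the diagonal. The two remainders are still stochastically ordered, so Strassen's theorem [16] couples them monotonically. ∎

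In an ordered coupling, the expected amount of disagreement is determined by the two marginal laws. We can therefore try repeatedly to make two chains agree, and failed tries cannot increase that amount. This leads to our main estimate, proved in Appendix A. Define
$$\Delta_N(\nu)=\mathbb E_\nu\bar X_N-\mathbb E_{\mathbf 0}\bar X_N\ge0 .$$

**Proposition 1.** *Let $g$ be attractive and critical. For every law $\nu$ of the past, all $\ell,N\ge1$ and all $\eta\in(0,1]$,*
$$\frac1N\sum_{t=0}^{N-1}\mathrm{TV}\big(P_\nu^{t,\ell},P_{\mathbf 0}^{t,\ell}\big)\le\frac{\Delta_N(\nu)}{\eta}+13C\eta+\frac{54C\ell}{\eta^3N}.$$

We will use this with $\eta=1/(208C)$ and $N=K\ell$, where $K:=\lceil864C\eta^{-3}\rceil$ depends only on $C$. It then reads
$$\frac1{K\ell}\sum_{t=0}^{K\ell-1}\mathrm{TV}\big(P_\nu^{t,\ell},P_{\mathbf 0}^{t,\ell}\big)\le208C\,\Delta_{K\ell}(\nu)+\frac18. \tag{4}$$
The coefficient of $\Delta_{K\ell}(\nu)$ does not grow with $\ell$.

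## III. Uniqueness at the Critical Decay

Let $\mathcal C_\ell$ be the set of laws of the past under which the last $\ell$ symbols have a law bounded pointwise by $2\mu^-_\ell$. Nothing is assumed about earlier symbols. The next result, proved in Appendix B, passes from $\mathcal C_\ell$ to $\mathcal C_{4\ell}$.

**Proposition 2.** *Let $g$ be attractive and critical. There is $\ell_0$ such that, for every $\ell\ge\ell_0$ and $\nu\in\mathcal C_\ell$, there exist a deterministic time $n\in[4\ell,\,4(K+1)\ell]$ and a randomized test of $(X_{n-4\ell},\dots,X_{n-1})$ with two properties under $P_\nu$:*

1. *The test accepts with probability at least $1/2$.*
2. *Given acceptance, the law of the past at time $n$ belongs to $\mathcal C_{4\ell}$.*

Each application multiplies the scale by four and loses at most a factor of two in probability. The constant $C$ affects $K$ and $\ell_0$, but not these two factors. A renewal argument, given in Appendix C, turns this into uniqueness.

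**Theorem 2.** *Every attractive critical kernel has a unique $g$-measure.*

*Example 1.* Let $A=\{0,1\}$ and $g(1|x)=f(b+\sum_kw_kx_{-k})$. Here $f:\mathbb R\to(0,1)$ is nondecreasing and Lipschitz, and $0\le w_k=O(k^{-3/2})$. The argument of $f$ stays in a compact interval, so $g$ is critical. Theorem 2 applies for every $b$ and every slope of $f$, however large $\sum_kw_k$ is.

## IV. A Finite-Size Criterion and Its Applications

### A. Rate of Convergence and Stability

Fix $L\ge1$. Let $I_k$ be the supremum of
$$\frac{|\mathbb E_x\bar X_L-\mathbb E_y\bar X_L|}{|x_{-k}-y_{-k}|}$$
over pasts that differ only at lag $k$. Put $\sigma_L^2=\sup_x\mathrm{Var}_x\bar X_L$ and $v_k=\sum_{s=0}^{L-1}h_{k+s}^2$.

**Lemma 3.** *Let $g$ be attractive with influences $(h_k)$.*

1. *We have $\sigma_L^2\le L^{-1}+2\bar\delta_L$ and $I_k\le\sigma_L(e^{v_k}-1)^{1/2}$.*
2. *If $\sum_kI_k\le1/2$ for some $L$, the $g$-measure is unique. If in addition $H(n)=O(n^{-\gamma})$ with $0<\gamma<1$, then $\delta_t=O(t^{-\gamma})$.*

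The proof is in Appendix D. Appendix E shows that every attractive critical kernel meets this criterion, which gives the following theorem.

**Theorem 3.** *Let $g$ be attractive and critical with constant $C$. Then $\delta_t=O(t^{-1/2})$. Moreover, there is $\rho>0$ with the following property. Let $g'$ be attractive, with $\sup|g'-g|\le\rho$ and with influences $h'_k=Ck^{-3/2}+e_k$, where $e_k\ge0$ and $\sum_ke_k\le\rho$. Then $g'$ satisfies the criterion in Lemma 3(2), and so has a unique stationary law.*

No rate of decay is required of $(e_k)$.

### B. The Causal Ising Chain

Encode (1) by $X_t=(1+S_t)/2$. The kernel is attractive. The derivative of the log-probability in $\phi_t$ has absolute value at most $2$, so the kernel has influences $h_k=4\beta k^{-\alpha}$. To make $\alpha_0$ independent of $\beta$, we need one more estimate, proved in Appendix F.

**Lemma 4.** *There are $\beta_0<\infty$ and $\alpha_1<3/2$ such that (1) satisfies the criterion in Lemma 3(2) whenever $\beta\ge\beta_0$ and $\alpha_1\le\alpha\le3/2$.*

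*Proof of Theorem 1.* For $\alpha\ge3/2$, uniqueness follows from Theorem 2.

Fix $\beta\in[0,\beta_0]$ and let $C=\max\{1,4\beta\}$. As $(\alpha',\beta')\to(3/2,\beta)$, the kernels converge uniformly, and
$$\sum_k\big(4\beta'k^{-\alpha'}-Ck^{-3/2}\big)^+\to0 .$$
By Theorem 3, the criterion holds in a neighborhood of $(3/2,\beta)$. Finitely many such neighborhoods cover $\{3/2\}\times[0,\beta_0]$. With Lemma 4, this gives $\alpha_0<3/2$ such that the criterion holds for all $\alpha\in(\alpha_0,3/2]$ and all $\beta$. Lemma 3 then gives uniqueness and $\delta_t=O(t^{1-\alpha})$.

For the lower bound, couple the two extreme chains monotonically. Their fields at time $t$ differ by at least $2\beta\sum_{k>t}k^{-\alpha}$, and both are bounded in absolute value by $\beta\zeta(\alpha)$. Hence
$$\delta_t\ge\frac{\beta}{\cosh^2(\beta\zeta(\alpha))}\sum_{k>t}k^{-\alpha}.\qquad∎$$

In particular, the rate $t^{-1/2}$ in Theorem 3 cannot be improved.

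## Appendix

### A. Proof of Proposition 1

The left side is convex in $\nu$ and the right side is affine, so we may take a deterministic past $x$. Let $J$ be the least integer with $2^J\ge\ell/\eta$, and let $R=\lceil2^{J+1}/\eta^2\rceil$. Then $2^{J+1}<4\ell/\eta$ and $R\le5\ell/\eta^3$.

**The coupling.** We construct $X$ from $x$ and $Y$ from $\mathbf 0$ with $D_t:=X_t-Y_t\in[0,1]$. Call a time $t$ *good* if $t\ge R$ and
$$\sum_{k=1}^uD_{t-k}\le\eta u\qquad\text{for all }1\le u\le R. \tag{5}$$
Whenever no attempt is in progress, proceed as follows.

- At a time that is not good, generate one pair of symbols. This is an *idle step*.
- At a good time, begin an *attempt*, which generates successive blocks of lengths $1,2,\dots,2^J$. It ends in failure after the first block on which $X$ and $Y$ differ. It succeeds if they agree on all $J+1$ blocks.

Each idle step and each block is drawn by applying Lemma 2 to the two conditional laws. These laws are ordered because the histories are ordered. The length of each piece is chosen before the piece is drawn, and each chain uses its own conditional law. Thus $X$ and $Y$ have laws $P_x$ and $P_{\mathbf 0}$, and
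$$\mathbb E\sum_{t=0}^{N-1}D_t=N\Delta_N(x). \tag{6}$$

**Failure probability of a block.** Suppose that an attempt begins at time $t$ and that the chains agree on its first $s$ symbols. Their log-probabilities for the next symbol differ by at most $\sum_kh_{k+s}D_{t-k}$. Since $h_k$ is decreasing, summation by parts and (5) bound the terms with $k\le R$ by $\eta H(s)$. The remaining terms contribute at most $H(R)$. As $s+1\le2^{J+1}\le\eta^2R$, inequality (3) gives
$$\sum_{k\ge1}h_{k+s}D_{t-k}\le\frac{6C\eta}{\sqrt{s+1}}.$$
Block $j$ consists of $2^j$ steps, each with $s+1\ge2^j$. By Lemmas 1 and 2, its conditional probability of failure is at most $p:=6C\eta$.

**Counting times.** The windows starting at $t<N$ agree unless $t$ is of one of the following three kinds.

*Idle times.* Take the largest $t\in[R,N)$ that violates (5), together with a violating $u$. Discard the times $t-u+1,\dots,t$ and repeat with the earlier times. The resulting intervals $[t-u,t-1]$ are disjoint subsets of $[0,N)$, and each has $D$-sum greater than $\eta u$. So at most $\eta^{-1}\sum_{t=0}^{N-1}D_t$ times in $[R,N)$ violate (5). By (6), the expected number of idle times is at most $R+N\Delta_N(x)/\eta$.

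*Times in failed attempts.* An attempt that fails in block $j$ has length less than $2^{j+1}$. Given the history at its start, the expectation of its length on the event of failure is at most
$$\sum_{j=0}^J2^{j+1}p\Pr(\text{block }j\text{ is reached})=2p\,\mathbb E[\text{length of the attempt}].$$
The attempts that begin before $N$ have total length at most $N+2^{J+1}$. The expected number of times of this kind is therefore at most
$$2p(N+2^{J+1})\le12C\eta N+48C\ell .$$

*The last $\ell$ times of successful attempts.* At most $N/2^J+1$ successful attempts begin before $N$. They contribute at most $\eta N+\ell$ times.

Adding the three bounds and dividing by $N$ proves the proposition. ∎

### B. Proof of Proposition 2

Let $\nu\in\mathcal C_\ell$, $N=4K\ell$ and $F=|\bar X_N-m^-|$. Draw $x$ from $\nu$. Form $y$ by keeping the last $\ell$ symbols of $x$ and drawing the earlier ones from their conditional law under $\mu^-$. The law of $y$ is then at most $2\mu^-$.

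For this pair and $n=N$, the quantity $v$ in Lemma 1 is at most $NH(\ell)^2\le36C^2K$. Lemma 1(2) and Jensen's inequality give
$$\mathbb E_\nu F\le e^{18C^2K}\big(2\,\mathbb E_{\mu^-}F^2\big)^{1/2}.$$
By the ergodic theorem, the right side tends to zero as $\ell\to\infty$. Also $\mathbb E_{\mathbf 0}\bar X_N\to m^-$. Hence $\Delta_N(\nu)$ and $\Delta_N(\mu^-)$ tend to zero, uniformly over $\nu\in\mathcal C_\ell$.

Apply (4), with window length $4\ell$, to both $\nu$ and $\mu^-$. For all sufficiently large $\ell$, the triangle inequality gives
$$\frac1N\sum_{t=0}^{N-1}\mathrm{TV}\big(P_\nu^{t,4\ell},\mu^-_{4\ell}\big)\le208C\big(\Delta_N(\nu)+\Delta_N(\mu^-)\big)+\frac14\le\frac12 .$$
Choose $t<N$ whose summand is at most $1/2$, and put $n=t+4\ell$. Accept the observed window $w$ with probability $\min\{1,\mu^-_{4\ell}(w)/P_\nu^{t,4\ell}(w)\}$. The accepted measure is $P_\nu^{t,4\ell}\wedge\mu^-_{4\ell}$. Its mass is at least $1/2$, so after normalization it is at most $2\mu^-_{4\ell}$. ∎

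### C. Proof of Theorem 2

Suppose that $m^-<m^+$. Call a time $t$ *low* if the average of $X_t,\dots,X_{t+r-1}$ is at most $(m^-+m^+)/2$. By ergodicity, we can fix $r$ so that
$$\mu^-(0\text{ is not low})\le\frac14,\qquad \theta:=\mu^+(0\text{ is low})<\frac1{16K+20}. \tag{7}$$
Being low is a decreasing event, so $P_{\mathbf 1}(t\text{ is low})\le\theta$ for every $t\ge0$.

Let $\ell_j=4^j\ell_0$ and $p_0=g_0^{\ell_0}$. Fix $J$ with $2^Jp_0\ge1$ and $\ell_J\ge2r$. We divide the chain started from $\mathbf 1$ into consecutive *trials*, using auxiliary randomness that does not affect the chain. A trial that starts from the current past $x$ has the following stages.

- Stage $0$ observes $\ell_0$ symbols $w$ and accepts with probability $p_0\,\mu^-_{\ell_0}(w)/P_x^{0,\ell_0}(w)\le1$. The acceptance probability is $p_0$, and the conditional law of the new past belongs to $\mathcal C_{\ell_0}$.
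- Stage $j$, for $1\le j\le J$, applies Proposition 2 to the conditional law of the past given $x$ and all earlier acceptances in this trial. It lasts at most $(K+1)\ell_j$ steps.

The trial ends at the first rejection or after stage $J$. Only countably many starting pasts occur, so these choices raise no measurability issue.

Condition on the history at the start of a trial. Let $\tau$ be its duration, and let $q_j$ be the probability that stages $0,\dots,j$ all accept. Then $q_0=p_0$ and $q_j\ge q_{j-1}/2$. Consequently $\ell_0\le\ell_Jq_J$ and $\ell_jq_{j-1}\le2^{j-J+1}\ell_Jq_J$, which gives
$$\mathbb E\tau\le\ell_0+(K+1)\sum_{j=1}^J\ell_jq_{j-1}\le(4K+5)\,\ell_Jq_J .$$
If all stages accept, the last $\ell_J$ symbols have conditional law at most $2\mu^-_{\ell_J}$. By (7), each $r$-window inside them is low with conditional probability at least $1/2$. The expected number of low times in the trial is thus at least
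$$\frac{q_J(\ell_J-r+1)}2\ge\frac{q_J\ell_J}4\ge\frac{\mathbb E\tau}{16K+20}.$$

Sum this inequality over the trials that start before time $N$. Their total duration is at least $N$. They all end before $N+\tau_{\max}$, where $\tau_{\max}$ is a deterministic bound on $\tau$. Therefore
$$\theta\,(N+\tau_{\max})\ge\frac N{16K+20}.$$
Letting $N\to\infty$ contradicts (7). ∎

### D. Proof of Lemma 3

For $s<t$, the conditional mean of $X_t$ given $X_0,\dots,X_s$ ranges over an interval of length at most $\delta_{t-s-1}$. Thus $|\mathrm{Cov}_x(X_s,X_t)|\le\delta_{t-s-1}$, and summing gives the variance bound.

If $x$ and $y$ differ only at lag $k$, by an amount $d\le1$, then Lemma 1(3) applies with $v=d^2v_k$. Convexity gives $e^{d^2v_k}-1\le d^2(e^{v_k}-1)$, which proves the bound on $I_k$.

For item 2, change one coordinate at a time and use continuity to obtain
$$|\mathbb E_x\bar X_L-\mathbb E_y\bar X_L|\le\sum_kI_k|x_{-k}-y_{-k}| .$$
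Apply this to the pasts at time $t$ of the monotonically coupled extreme chains. Taking expectations and using the monotonicity of $\delta$, we get
$$\delta_{t+L}\le\sum_kI_k\,\delta_{t-k}.$$
Since $\sqrt{v_k}\le\sum_{s=0}^{L-1}h_{k+s}$, item 1 gives $\sum_{k>n}I_k\le BH(n)$ for a constant $B$ that does not depend on $n$. With $t=2m-L$ and $m>L$, it follows that
$$\delta_{2m}\le\tfrac12\delta_m+BH(m-L).$$
Letting $m\to\infty$ shows that $m^+=m^-$. If $H(n)=O(n^{-\gamma})$, then $2^{j\gamma}\delta_{2^j}$ is bounded, because $2^{\gamma-1}<1$. Monotonicity extends the bound to all $t$. ∎

### E. Proof of Theorem 3

**A preliminary rate.** By Theorem 2, $\Delta_N(\mathbf 1)=\bar\delta_N\to0$. By (4), for every sufficiently large $\ell$ there is $t<K\ell$ with $\mathrm{TV}(P_{\mathbf 1}^{t,\ell},P_{\mathbf 0}^{t,\ell})\le1/4$.

Couple the extreme chains up to time $t+\ell$ so that these windows agree with probability at least $3/4$. If they disagree, the conditional means of $X_{t+\ell+n}$ differ by at most $\delta_n$. If they agree, Lemma 1(1) and (3) bound the difference by $3C\sqrt{(n+1)/\ell}$. Hence
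$$\delta_{(K+1)\ell+n}\le\tfrac14\delta_n+3C\sqrt{(n+1)/\ell}.$$

Start from $n_0=0$ and suppose that $\delta_{n_j}\le2^{-j}$. Take $\ell=M4^j(n_j+1)$, where $M\ge144C^2$ is a sufficiently large fixed integer. Then $n_{j+1}:=(K+1)\ell+n_j$ satisfies $\delta_{n_{j+1}}\le2^{-j-1}$. Since $\log(n_j+1)=O(j^2)$, there is $c>0$ with
$$\delta_n\le2e^{-c\sqrt{\log(n+1)}}.$$
By Lemma 3(1), $\sigma_L\log L\to0$.

**The criterion.** We have $v_k\le2C^2$ and $\sqrt{v_k}\le\min\{2C/k,\ C\sqrt L\,k^{-3/2}\}$. Therefore
$$\sum_kI_k\le Q_L:=\sigma_L\sum_k(e^{v_k}-1)^{1/2}\le e^{C^2}\sigma_L\,(4C+2C\log L)\longrightarrow0 .$$
Fix $L$ with $Q_L\le1/4$. Lemma 3(2) gives $\delta_t=O(t^{-1/2})$.

**Stability.** Use primes for the quantities attached to $g'$. For every initial past, the laws of the first $L$ symbols under $g$ and $g'$ are within $L|A|\rho$ in total variation. Thus $\sigma_L'\to\sigma_L$ as $\rho\to0$, uniformly over the admissible $g'$. Also
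$$\sum_k\Big|\sqrt{v_k'}-\sqrt{v_k}\Big|\le\sum_k\sum_{s=0}^{L-1}e_{k+s}\le L\rho,$$
and $u\mapsto(e^{u^2}-1)^{1/2}$ is Lipschitz on bounded intervals. Hence $Q_L'\le1/2$ for small $\rho$, as required. ∎

### F. Proof of Lemma 4

Let $\alpha\in[5/4,3/2]$ and let $\beta$ be large. All implied constants in this proof are absolute. Put
$$n_*=2^{16},\qquad R=\lceil e^{\beta/2}\rceil,\qquad f=8\beta e^{-\beta/8},\qquad \lambda=\big(1+e^{2\beta\zeta(\alpha)}\big)^{-1}.$$
We use three facts.

- Each spin value has conditional probability at least $e^{-11\beta}$, and $e^{-11\beta}\le\lambda\le e^{-2\beta}$.
- If the last $n_*$ spins equal $s$, then $s\phi_t\ge3\beta/4$, because $\sum_{k>n_*}k^{-5/4}\le1/4$. The run then ends at the next step with probability at most $e^{-3\beta/2}$.
- Two pasts that agree on the last $R$ spins have fields within $f$ of each other.

**Cycles.** Start from the all-plus past. A cycle of sign $s$ begins with the last $R$ spins equal to $s$. It first waits until a spin $-s$ appears, and it then continues until the current run has length $R$. The next cycle begins at that time. We say that a cycle *flips* if the next cycle has the opposite sign.

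While the cycle waits, the probability of a change at each step lies in $[\lambda,\lambda e^{2f}]$. The mean waiting time therefore lies in $[\lambda^{-1}e^{-2f},\lambda^{-1}]$.

Let $j$ be the number of sign changes in the cycle. The part after the wait has length at most $jR$. The identity
$$\phi_{t+1}-\phi_t=\beta\Big[S_t-\sum_{k\ge1}\big(k^{-\alpha}-(k+1)^{-\alpha}\big)S_{t-k}\Big]$$
shows that $s\phi_t$ does not decrease along a run of spins $s$. From any past, the next $R$ spins therefore all have the sign of the current field (either sign if it is zero) with probability at least
$$2^{-n_*}\big(1-Re^{-3\beta/2}\big)\ge c_*:=2^{-n_*-1}.$$
After any sign change, this event ends the cycle with at most one further change. Hence $\Pr(j>2i)\le(1-c_*)^i$, and $\mathbb Ej=O(1)$.

**Flip probabilities.** Let $p_{\min}$ and $p_{\max}$ be the infimum and supremum of the conditional probability of a flip, given the past just after the first change. By symmetry they do not depend on the sign of the cycle. Continuing the new run shows that $p_{\min}\ge\frac12e^{-11n_*\beta}$.

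Compare two such pasts of the same sign along a common continuation with $j$ changes in the cycle. Their fields differ by at most $f$ at every step.

- At most $n_*j$ steps are among the first $n_*$ steps of a run. At each of these, the log-probabilities differ by at most $2f$.
- There are at most $jR$ other steps. At each of these, they differ by at most $2fe^{-3\beta/2}$.

The total difference is $O(fj)$. By the tail bound on $j$, we may restrict to $j=O(\beta)$ while discarding probability at most $fp_{\min}$. Thus
$$p_{\max}\le\big(1+O(\beta f)\big)\,p_{\min}.$$

**The mean magnetization.** Let $N_\pm$ be the expected numbers of cycles of each sign that begin before time $L$. Flips alternate in direction, so $N_+p_{\min}\le N_-p_{\max}+1$. This gives
$$N_+\le\big(\tfrac12+O(\beta f)\big)(N_++N_-)+1/p_{\min}.$$
The waits of these cycles are disjoint, and the last one extends beyond $L$ by at most $\lambda^{-1}$ in expectation. So
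$$(N_++N_-)\,\lambda^{-1}e^{-2f}\le L+\lambda^{-1}.$$
The expected number of plus spins before $L$ is at most $N_+\lambda^{-1}+O(R)(N_++N_-)$. Combining these bounds and using spin-flip symmetry, we obtain, for $L\ge\lambda^{-1}$,
$$\bar\delta_L=O\Big(\beta f+R\lambda+\frac1{\lambda p_{\min}L}\Big).$$
Take $\kappa=11n_*+12$ and $L=\lceil e^{\kappa\beta}\rceil$. Then $\bar\delta_L=O(\beta^2e^{-\beta/8})$, and Lemma 3(1) gives $\sigma_L=O(\beta e^{-\beta/16})$.

**The criterion.** The alphabet is binary, so $I_k\le\bar\delta_L$ for every $k$. We use this bound for $k\le36\beta^2$. For larger $k$,
$$\sqrt{v_k}\le\min\big\{6\beta k^{1/2-\alpha},\ 4\beta\sqrt L\,k^{-\alpha}\big\}\le1,$$
and Lemma 3(1) gives $I_k\le\sigma_L\sqrt{2v_k}$. Splitting this part of the sum at $k=L$ yields
$$\sum_kI_k=O\big(\beta^4e^{-\beta/8}\big)+O\big(\beta^3e^{-\beta/16}L^{3/2-\alpha}\big).$$
Put $\alpha_1=3/2-1/(32\kappa)$. As $\beta\to\infty$, the right side tends to zero uniformly over $\alpha\in[\alpha_1,3/2]$, which proves the lemma. ∎
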